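\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cory}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{obs}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\kk}{\langle k\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The moduli space of parabolic Dulac germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marde\v si\'c and Resman attached to a parabolic Dulac germ a doubly infinite sequence of horn maps, and realized such sequences by \emph{generalized} Dulac germs on \emph{linear} domains. We realize them by true Dulac (almost regular) germs on standard quadratic domains, in the formal class of any given parabolic Dulac germ, under conditions that are necessary and sufficient. This answers the two questions left open in their paper.
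\end{abstract}

\maketitle

\section{Introduction and main definitions}

The first return map of a hyperbolic polycycle of an analytic planar vector field is a \emph{Dulac germ} \cite{Il}. It extends holomorphically to a standard quadratic domain of the Riemann surface of the logarithm, where it has an asymptotic expansion in powers of $z$ with coefficients polynomial in $\log z$. For Dulac germs tangent to the identity, Marde\v si\'c and Resman \cite{MR1} constructed an analogue of the \'Ecalle--Voronin modulus \cite{Ec,Vo}. It is a doubly infinite sequence of germs of diffeomorphisms, the \emph{horn maps}.

In \cite{MR2} they asked which sequences occur. They proved two theorems about symmetric sequences that satisfy a lower bound on the radii of convergence and an estimate $|h(t)-t|\le d_1|t|^2$ uniform along the sequence. The first \cite[Theorem~A]{MR2} realizes the sequence on a standard quadratic domain, but controls only three terms of the expansion. The second \cite[Theorem~B]{MR2} gives a full expansion, but on a smaller \emph{linear} domain, and the coefficients are $\log$-Gevrey series in $1/\log z$. Germs with such expansions are called \emph{generalized Dulac germs}. Two problems are posed in \cite[Section~6]{MR2}:
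\begin{enumerate}
\item to characterize the horn maps of true parabolic Dulac germs;
\item to realize the moduli by generalized Dulac germs on standard quadratic domains.
\end{enumerate}
We know of no later progress on either. In \cite[Section~2]{MR1}, a weaker realization result is expected for Dulac germs than for generalized ones.

We solve both problems. It turns out that Dulac germs and generalized Dulac germs have \emph{the same} sequences of horn maps. These are described by a symmetry and one growth condition, and the uniform estimate is not needed. Moreover, every such sequence is realized in the formal class of any given parabolic Dulac germ, without changing a prescribed finite part of its expansion.

The new ingredient is an integral kernel. In the chart $\zeta=-\log z$, the Cauchy kernel $1/(\zeta-\omega)$ used in \cite{MR2} produces powers of $1/\log z$. The periodic kernel $1/(1-e^{\omega-\zeta})$ produces powers of $z$, but it has unwanted poles at $\omega+2\pi ij$, $j\ne0$. Only finitely many of them lie in a quadratic domain, so a \emph{polynomial} in $\zeta$ cancels them. Its degree grows with $\Re\omega$. We therefore multiply the kernel by a growing power of $e^{\omega-\zeta}$, so that each power of $z$ receives contributions only from a bounded set of points $\omega$. This costs a factor $\exp O((\Re\omega)^3)$, which is harmless because the cocycles are doubly exponentially small.

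The rest of the scheme is classical. Realizing a modulus by splitting a cocycle of flat diffeomorphisms is the Malgrange--Sibuya method, see \cite{Ma}. Solving the nonlinear problem by iterating a linear one is taken from \cite{MR2}, which follows work of Teyssier on saddle-nodes, see \cite{ST}. Holomorphic weight factors in Cauchy kernels are a standard device, see e.g.\ \cite{BA}.

\subsection{Main definitions}

We write $\zeta=-\log z=x+iy$, $\bl=1/\zeta$ and $u^*(\zeta)=\overline{u(\bar\zeta)}$. Fix $\kappa\in(0,1]$, put $q=1/\kappa$, and let
\[
\Omega_C=\{\zeta:\ x>C(1+|y|)^\kappa\},\qquad C\ge1 .
\]
A \emph{germ} is a function holomorphic on some $\Omega_C$, up to increasing $C$. The main case is $\kappa=\frac12$. Every standard quadratic domain then contains some $\Omega_C$ and conversely, so we get the germs on standard quadratic domains. For $\kappa=1$ we get the germs on the standard linear domains of \cite{MR2}. On $\Omega_1$ we have
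\begin{equation}\label{eq:size}
x>1,\qquad |y|<x^q,\qquad 1<|\zeta|<2x^q .
\end{equation}
The symbols $O$ and $o$ refer to $x\to+\infty$, uniformly on the domain. For a family indexed by $k\in\Z$ they are also uniform in $k$. We put
\[
\kk=(1+|k|)^\kappa,\qquad \epsilon_k=(-1)^k .
\]

\begin{defi}\label{def:par}
A \emph{parabolic germ} is a germ $f$, real for real $\zeta$, such that
\[
f(z)=z-az^\alpha\bl^m(1+o(1)),\qquad a>0,\ \alpha>1,\ m\in\Z .
\]
We put $\lambda=\alpha-1$ and denote by $F=\zeta-\log(f/z)$ the same map in the logarithmic chart. We call $f$ a \emph{parabolic Dulac germ} if there are a finitely generated semigroup $\Lambda\subset(0,\infty)$ and polynomials $Q_\mu\in\R[\zeta]$ such that
\begin{equation}\label{eq:exp}
F\sim\widehat F=\zeta+\sum_{\mu\in\Lambda}e^{-\mu\zeta}Q_\mu(\zeta).
\end{equation}
This means that, for every $M$, truncation to $\mu\le M$ leaves an error $O(e^{-Mx})$. If we allow $Q_\mu\in\R[\zeta,\zeta^{-1}]$, we call $f$ a \emph{parabolic Laurent--Dulac germ}.
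\end{defi}

Equivalently, $f$ has an expansion $\widehat f=z\big(1+\sum_{\mu\in\Lambda}z^\mu P_\mu(-\log z)\big)$ with coefficients in the same ring. For $\kappa=\frac12$, our Dulac germs are those of \cite{MR1,MR2}.\footnote{There, finite generation is imposed on the exponents of $\widehat f$ rather than of $\widehat f/z$. This is equivalent. For $c>0$, the positive elements of $\Lambda-c$ lie in the semigroup generated by $\Lambda$ and the finite set $(\Lambda-c)\cap(0,\mu_0]$, where $\mu_0$ is the largest generator of $\Lambda$.} As in those papers we assume $a>0$; otherwise one passes to $f^{-1}$.

The \emph{parabolic generalized Dulac germs}, for $\kappa\in\{\frac12,1\}$, are defined in \cite[Definition~1.4]{MR2}. We need only three facts about them. They are parabolic germs in the above sense. They have an expansion in the class $\widehat{\mathcal L}(\R)$ of real power-logarithmic transseries. Finally, they include the Laurent--Dulac germs, since a Laurent polynomial is its own $\log$-Gevrey expansion of every order.

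By \cite[Theorem~A]{MRRZ} (see also \cite[Section~2]{MR1}), a transseries $z-az^\alpha\bl^m+\cdots$ in $\widehat{\mathcal L}(\R)$ with $a>0$, $\alpha>1$ is conjugate, by some $cz+\cdots\in\widehat{\mathcal L}(\R)$, to exactly one normal form
\begin{equation}\label{eq:nf}
f_{\alpha,m,\rho}(z)=z-z^\alpha\bl^m+\rho z^{2\alpha-1}\bl^{2m+1},\qquad\rho\in\R .
\end{equation}
The triple $(\alpha,m,\rho)$ is its \emph{formal class}. A germ is \emph{normalized} if $a=1$. Following \cite[Definition~2.4]{MR1}, two normalized germs $f,\tilde f$ are \emph{analytically conjugate} if they have the same formal class and $\phi\circ\tilde F=F\circ\phi$ for some germ $\phi=\id+o(1)$.

\medskip
We now recall the horn maps. Put
\[
W(\zeta)=\frac{e^{\lambda\zeta}\zeta^m}{a\lambda},\qquad \theta(\zeta)=\arg W=\lambda y+m\arg\zeta .
\]
A \emph{Fatou coordinate of index $k\in\Z$} is a holomorphic solution of $\Psi_k\circ F=\Psi_k+1$ on a set $\{|\theta-k\pi|<\beta,\ x>x_k\}$ with $\beta>\pi/2$, such that $\Psi_k/W\to1$ as $x\to+\infty$. It exists and is unique up to an additive constant (\cite[Theorem~A]{MR1}, or Lemma~\ref{lem:fatou} below). The \emph{horn maps} $h_k\in\mathrm{Diff}(\C,0)$ are defined by
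\begin{equation}\label{eq:horn}
e^{2\pi i\epsilon_k\Psi_{k+1}}=h_k\big(e^{2\pi i\epsilon_k\Psi_k}\big),\qquad k\in\Z .
\end{equation}
In the notation of \cite{MR1,MR2}, $h_{-2j}=h^j_\infty$ and $h_{1-2j}=h^j_0$. A change of the additive constants replaces $(h_k)$ by an arbitrary \emph{equivalent} sequence
\begin{equation}\label{eq:equiv}
\tilde h_k(t)=b_{k+1}^{\epsilon_k}\,h_k\big(b_k^{-\epsilon_k}t\big),\qquad b_k\in\C^* .
\end{equation}
If $\Psi_{-k}=\Psi_k^*$ for all $k$, then applying $*$ to \eqref{eq:horn} shows that the sequence is \emph{symmetric}:
\begin{equation}\label{eq:sym}
h_{-k-1}=(h_k^*)^{-1},\qquad k\in\Z .
\end{equation}

\section{Main results}

Every sequence is equivalent to one whose terms are tangent to the identity. For $h(t)=t+\sum_{n\ge2}c_nt^n$ put $\|h\|=\sup_{n\geq2}|c_n|^{1/(n-1)}$.

\begin{defi}
A sequence $(h_k)_{k\in\Z}$ in $\mathrm{Diff}(\C,0)$ is \emph{admissible} if it is symmetric, its terms are tangent to the identity, and for some $A>0$
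\begin{equation}\label{eq:growth}
\|h_k\|\le\exp\big(e^{A(1+|k|)^\kappa}\big),\qquad k\in\Z .
\end{equation}
We denote the set of admissible sequences by $\mathcal H_\kappa$.
\end{defi}

Write $h_k(t)=t\,e^{2\pi i\epsilon_kg_k(t)}$ with $g_k(0)=0$. Up to changing $A$, condition \eqref{eq:growth} is equivalent to:
\begin{equation}\label{eq:g}
g_k\text{ is holomorphic and }|g_k|\le1\text{ for }|t|<\sigma_k:=\exp\big(-e^{A\kk}\big).
\end{equation}
Indeed, $|h_k(t)/t-1|\le\frac12$ when $3\|h_k\||t|\le1$. Conversely, \eqref{eq:g} and Cauchy's estimates give $\|h_k\|\le e^{2\pi}/\sigma_k$.

If two admissible sequences are related by \eqref{eq:equiv}, then all $b_k$ are equal to one number $b$. By \eqref{eq:sym}, the first nonzero nonlinear coefficients of $h_k$ and $h_{-k-1}$ have the same modulus. This forces $|b|=1$, unless every $h_k$ is the identity. The equivalence classes in $\mathcal H_\kappa$ are thus the orbits of an action of the circle $S^1$.

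\subsection{Main theorems}

\begin{prop}[Necessity]\label{prop:nec}
The horn maps of any parabolic germ are admissible, for a suitable choice of its Fatou coordinates.
\end{prop}

The proof is in the Appendix. The corresponding lower bound on the radii of convergence is due to \cite{MR1}. Our main result is the converse.

\begin{thmA}[Realization by parabolic Dulac germs]
Let $f_0=z-az^\alpha\bl^m+\cdots$ be a parabolic Dulac germ, let $N\ge\alpha$ be an integer, and let $(h_k)\in\mathcal H_\kappa$. There is a parabolic Dulac germ
\[
f=f_0+O(z^{N+1})
\]
whose horn maps are $(h_k)$. Its expansion is $\widehat f=\widehat\varphi^{-1}\circ\widehat f_0\circ\widehat\varphi$, where
\begin{equation}\label{eq:phi}
\widehat\varphi(z)=z\Big(1+\sum_{n>N}z^nP_n(-\log z)\Big),\qquad P_n\in\R[\zeta],\quad\deg P_n\le n .
\end{equation}
The same holds with ``Laurent--Dulac'' in place of ``Dulac''.

In particular, a sequence in $\mathrm{Diff}(\C,0)$ is the sequence of horn maps of a parabolic Dulac germ on a standard quadratic domain if and only if it is equivalent to an element of $\mathcal H_{1/2}$.
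\end{thmA}

\begin{thmB}[The moduli space in every formal class]
Let $\kappa\in\{\frac12,1\}$, $\alpha>1$, $m\in\Z$ and $\rho\in\R$.
\begin{enumerate}
\item The horn maps give a bijection from the analytic classes of normalized parabolic generalized Dulac germs of formal class $(\alpha,m,\rho)$ onto $\mathcal H_\kappa/S^1$.
\item For every $N$, each of these classes contains a Laurent--Dulac germ $f=f_{\alpha,m,\rho}+O(z^N)$ for which $\Lambda$ is generated by $1$ and $\alpha-1$.
\item If $m<0$ or $m=\rho=0$, this germ can be taken to be a Dulac germ, so the moduli space of Dulac germs is also $\mathcal H_\kappa/S^1$. The other formal classes contain no Dulac germ.
\end{enumerate}
\end{thmB}

\begin{obs}[Comparison with \cite{MR2}]
Theorems~A and~B of \cite{MR2} concern $\kappa=\frac12$ and $\kappa=1$ respectively. They assume symmetry, and $|h_k(t)-t|\le d_1|t|^2$ on discs of radii at least $\sigma_k$, with $\sigma_k$ as in \eqref{eq:g} and $d_1$ independent of $k$. Then $\|h_k\|\le\max(d_1,1/\sigma_k)$, so the sequence is admissible. Our Theorem~B therefore contains both results.

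The uniform estimate is a real restriction. The sequence $h_k(t)=t/(1-(2k+1)t)$ is admissible, so it is realized by a Dulac germ $z-z^2+O(z^4)$. In every equivalent sequence tangent to the identity, the coefficients of $t^2$ are unbounded. Thus the uniform estimate is not a necessary condition, contrary to Proposition~2.1 in the arXiv text of \cite{MR2}. Proposition~\ref{prop:nec} replaces that statement.
\end{obs}

\begin{cory}
Let $f$ be a normalized parabolic generalized Dulac germ of formal class $(2,m,\rho)$ on a standard quadratic domain, with $m<0$ or $m=\rho=0$. Then $f$ is analytically conjugate, on a standard quadratic domain, to a Dulac germ whose expansion contains only integer powers of $z$.
\end{cory}

\begin{proof}
Apply Theorem~B with $\kappa=\frac12$ and $\alpha=2$.
\end{proof}

\section{Realization of infinite cocycles with Dulac expansions}\label{sec:coc}

Fix $a,\lambda,m$. For $\pi/2<\beta<\pi$ we define the \emph{strips} and their \emph{overlaps}
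\[
S_k=S_k(\beta,C)=\{\zeta\in\Omega_C:\ |\theta-k\pi|<\beta\},\qquad U_k=U_k(\beta,C)=S_k\cap S_{k+1}.
\]
The strips cover $\Omega_C$, and only consecutive ones meet. Complex conjugation maps $S_k$ to $S_{-k}$ and $U_k$ to $U_{-k-1}$. A \emph{cochain} is a sequence of holomorphic functions $r_k$ on $S_k$, $k\in\Z$. It is \emph{real} if $r_{-k}=r_k^*$.

To \emph{shrink} the strips is to replace $(\beta,C)$ by $(\beta',C')$, with $\pi/2<\beta'<\beta$ and $C'\ge3C$ large. The $1$-neighbourhood of $\Omega_{3C}$ lies in $\Omega_C$, and $\theta$ is Lipschitz on $\{x>1\}$. Hence each old strip contains a neighbourhood of the new one, of a radius independent of $k$ and $C'$. After shrinking, cochains of the form $\id+o(1)$ can therefore be composed. By Cauchy's estimates and Rouch\'e's theorem, they also have derivative $1+o(1)$ and an inverse of the form $\id+o(1)$.

\begin{prop}[Additive cocycles]\label{prop:lin}
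Let $C\ge2q$. There is an $\R$-linear operator $T$ which assigns to each sequence $G=(G_k)_{k\ge0}$ of holomorphic functions on $U_k(\beta,C)$ with
\[
|G|:=\sup_{k\geq0}\ \sup_{U_k}\,|G_k(\zeta)|\,e^{x^{q+2}}<\infty
\]
a real cochain $r=TG$ on the same strips, such that:
\begin{enumerate}
\item $r_{k+1}-r_k=G_k$ on $U_k$, for $k\ge0$;
\item $|r_k|\le B|G|$ on $S_k$, where $B$ does not depend on $k$, $C$ or $G$;
\item there are $P_n\in\R[\zeta]$ with $\deg P_n\le n$ such that, uniformly in $k$,
\begin{equation}\label{eq:r}
r_k\sim\sum_{n\in\Z,\ n>C}e^{-n\zeta}P_n(\zeta).
\end{equation}
\end{enumerate}
\end{prop}

\begin{prop}[Cocycles of diffeomorphisms]\label{prop:nonlin}
Let $\tau_k=\id+\gamma_k$, $k\ge0$, be holomorphic on $U_k(\beta,C)$, with $\gamma_k=O(e^{-x^{q+3}})$. Let $\pi/2<\beta'<\beta$. For every large $C'$ there is a real cochain $\phi_k=\id+r_k$ on $S_k(\beta',C')$, with values in $S_k(\beta,C)$, such that
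\[
\phi_{k+1}=\tau_k\circ\phi_k\quad\text{on }U_k(\beta',C'),\qquad k\ge0,
\]
and $(r_k)$ has an expansion \eqref{eq:r} with $C'$ in place of $C$.
\end{prop}

The proofs rest on two lemmas. Let $C\ge2q$ and $\zeta,\omega\in\Omega_C$. Put
\[
s=\Re\omega,\qquad d=d(\omega)=\lceil(2s)^q\rceil,\qquad t=\zeta-\omega,\qquad p_d(t)=\prod_{0<|j|\le d}\Big(1-\frac t{2\pi ij}\Big).
\]
The polynomial $p_d$ is real and has degree $2d$. For integers $M\ge1$ define
\[
K_M(\zeta,\omega)=\frac{p_d(t)\,e^{-2\max(d,M)\,t}}{1-e^{-t}},\qquad K(\zeta,\omega)=K_1(\zeta,\omega)=\frac{p_d(t)\,e^{-2dt}}{1-e^{-t}} .
\]
Summing a finite geometric series gives
\begin{equation}\label{eq:geom}
K=p_d(t)\sum_{2d\le n<2M}e^{-nt}+K_M .
\end{equation}

\begin{lem}[The kernel]\label{lem:ker}
The only pole of $K(\cdot,\omega)$ in $\Omega_C$ is $\omega$. It is simple, with residue $1$. There are constants $c_M$, depending only on $M$ and $q$, such that
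\begin{equation}\label{eq:ker}
|K_M(\zeta,\omega)|\le e^{-Mx}\,e^{c_Ms^{q+1}}\max\big(1,|\zeta-\omega|^{-1}\big),\qquad\zeta,\omega\in\Omega_C .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $|t-2\pi ij|<1$ for an integer $j$. Then $x<s+1<2s$, so by \eqref{eq:size}
\[
2\pi|j|<1+|\Im t|<1+(2s)^q+s^q\le3d .
\]
Thus $|j|\le d$. If $j\ne0$, then $p_d$ contains the factor $1-t/(2\pi ij)$, of modulus at most $|t-2\pi ij|$. Since $p_d(0)=1$, the claims on the pole follow.

For an absolute constant $c$ we have $c\,|1-e^{-t}|\ge\min(1,\operatorname{dist}(t,2\pi i\Z))$. Every linear factor of $p_d$ has modulus at most $1+|t|$. Together with the previous paragraph this gives
\[
\Big|\frac{p_d(t)}{1-e^{-t}}\Big|\le c\,(1+|t|)^{2d}\max(1,|t|^{-1}).
\]
By \eqref{eq:size}, by $\max(x,s)\le se^{x/s}$, and since $s>2q$,
\[
1+|t|\le5\max(x,s)^q\le5s^qe^{x/2}.
\]
With $D=\max(d,M)$ we obtain
\[
|K_M|\le c\,(5s^q)^{2d}e^{2Ds}\,e^{(d-2D)x}\max(1,|t|^{-1}).
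\]
Now $d-2D\le-M$ and $d\le D\le(2s)^q+1+M$, which gives \eqref{eq:ker}.
\end{proof}

\begin{lem}[The $\bar\partial$-equation]\label{lem:dbar}
Let $\chi$ be continuous on $\Omega_C$, with $|\chi(\omega)|\le e^{-s^{q+2}}$. Then the area integral
\[
u(\zeta)=\frac1\pi\int_{\Omega_C}K(\zeta,\omega)\chi(\omega)\,dA(\omega)
\]
is continuous on $\Omega_C$, is bounded by a constant depending only on $q$, and satisfies $\bar\partial u=\chi$ in the sense of distributions. Moreover, $u\sim\sum_{n>C}e^{-n\zeta}P_n(\zeta)$, with polynomials $P_n$ of degree at most $n$. If $\chi^*=\chi$, then $u^*=u$ and the $P_n$ are real.
\end{lem}

\begin{proof}
Treating the disc $|\omega-\zeta|<1$ separately, we get from \eqref{eq:ker} and \eqref{eq:size}
\begin{equation}\label{eq:rem}
e^{Mx}\int_{\Omega_C}|K_M\chi|\,dA\le2\pi\sup_{s>1}e^{c_Ms^{q+1}-s^{q+2}}+\int_1^\infty2s^qe^{c_Ms^{q+1}-s^{q+2}}ds<\infty .
\end{equation}
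The case $M=1$ bounds $u$. A disc of radius $\varepsilon$ contributes at most a constant times $\varepsilon$ to the integral, so $u$ is continuous by dominated convergence. For a test function $\psi$ on $\Omega_C$, Lemma~\ref{lem:ker} gives $\int K(\zeta,\omega)\bar\partial\psi(\zeta)\,dA(\zeta)=-\pi\psi(\omega)$. Hence $\bar\partial u=\chi$ by Fubini's theorem.

By \eqref{eq:geom} and \eqref{eq:rem}, $u=\sum_{n<2M}e^{-n\zeta}P_n(\zeta)+O(e^{-Mx})$, where
\[
P_n(\zeta)=\frac1\pi\int_{\{\omega\in\Omega_C:\ 2d(\omega)\le n\}}p_{d(\omega)}(\zeta-\omega)\,e^{n\omega}\chi(\omega)\,dA(\omega).
\]
The domain of integration is bounded, and it is empty for $n\le C$. On it the integrand is a polynomial in $\zeta$ of degree at most $n$, and hence so is $P_n$. The terms with $n>M$ are $O(e^{-Mx})$ by \eqref{eq:size}, which proves the expansion. The last assertion holds because $d(\bar\omega)=d(\omega)$ and $p_d$ is real.
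\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Extend $G$ to negative indices by $G_{-k-1}=-G_k^*$. Fix $0<b<\beta-\pi/2$ and a smooth function $\eta:\R\to[0,1]$ which vanishes on $(-\infty,-b]$ and satisfies $\eta(-\xi)=1-\eta(\xi)$. Put $\eta_k=\eta(\theta-(k+\frac12)\pi)$. Define a smooth function $v_k$ on $S_k$ by
\[
v_k=-\eta_kG_k\ \text{ on }U_k,\qquad v_k=(1-\eta_{k-1})G_{k-1}\ \text{ on }U_{k-1},\qquad v_k=0\ \text{ elsewhere}.
\]
Then $v_{k+1}-v_k=G_k$ on $U_k$, and $|v_k|\le|G|e^{-x^{q+2}}$. Also $v_{-k}=v_k^*$, because $\eta_k^*=1-\eta_{-k-1}$.

The functions $\bar\partial v_k$ glue to a function $\chi=\chi^*$ on $\Omega_C$. It equals $-G_k\bar\partial\eta_k$ on $U_k$ and vanishes outside the overlaps. Since $\theta$ is Lipschitz, $|\chi|\le c|G|e^{-x^{q+2}}$ with $c$ independent of $C$. Let $u$ be the integral of Lemma~\ref{lem:dbar}, and put $r_k=v_k-u$. By Weyl's lemma, $r_k$ is holomorphic on $S_k$. The cochain is real, depends $\R$-linearly on $G$, and satisfies (1) and (2). As $v_k=O(e^{-Mx})$ for every $M$, it has the expansion of $-u$, which is (3).
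\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonlin}]
Choose $0<\delta\le\frac12$ such that the $2\delta$-neighbourhood of each $S_k(\beta',3C)$ lies in $S_k(\beta,C)$. Let $B$ be the constant of Proposition~\ref{prop:lin} for $\beta'$. For $\zeta\in U_k(\beta',C')$ and $|\xi|\le\delta$, Cauchy's estimates show that $\gamma_k(\zeta+\xi)$ and $\gamma_k'(\zeta+\xi)$ are $O(e^{-(x-1)^{q+3}})$. So, for $C'$ large, both are bounded by $(\delta/B)\,e^{-x^{q+2}}$.

Let $X$ be the set of real cochains on $S_k(\beta',C')$ bounded by $\delta$. It is complete for the supremum norm. For $r\in X$ put $G_k(r)=\gamma_k\circ(\id+r_k)$, $k\ge0$. Then
\[
|G(r)|\le\delta/B,\qquad|G(r)-G(\tilde r)|\le(\delta/B)\,\|r-\tilde r\|_\infty .
\]
Hence $r\mapsto TG(r)$ is a contraction of $X$. Its fixed point satisfies $r_{k+1}=r_k+\gamma_k\circ(\id+r_k)$, which is the required relation. It lies in the image of $T$, so it has an expansion \eqref{eq:r}.
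\end{proof}

\section{Proof of Theorem~A}

\noindent\emph{Outline.} We compare the desired horn maps with those of $f_0$. The discrepancy is a cocycle $(\tau_k)$, doubly exponentially close to the identity. Proposition~\ref{prop:nonlin} splits it by maps $\phi_k$ with a common Dulac expansion. The maps $\phi_k^{-1}\circ F_0\circ\phi_k$ then glue to the required germ.

\subsection{The main lemmas}

On $S_k(\beta,C)$ we have $1+|k|\le c(1+|y|)$, and so $\kk\le c\,x/C$, where $c\geq1$ depends only on $\lambda$ and $m$. With \eqref{eq:size} this shows that, for each $A>0$ and all large $C$,
\begin{equation}\label{eq:big}
|W|\ge e^{\lambda x/2}>e^{2A\kk}\quad\text{on }S_k(\beta,C),\qquad k\in\Z .
\end{equation}

\begin{lem}[Uniform Fatou coordinates]\label{lem:fatou}
Let $f$ be a parabolic germ. For large $C$ there is a real cochain of Fatou coordinates $\Psi_k$ on $S_k(3\pi/4,C)$ such that
\begin{gather}
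\Psi_k=W(1+o(1)),\qquad\Psi_k'=W'(1+o(1)),\label{eq:unif}\\
\Psi_{k+1}=\Psi_k+g_k\big(e^{2\pi i\epsilon_k\Psi_k}\big)\quad\text{on }U_k,\label{eq:trans}
\end{gather}
where the $g_k$ vanish at $0$ and satisfy \eqref{eq:g} for some $A$. Any Fatou coordinate of index $k$ differs from $\Psi_k$ by a constant.
\end{lem}

The proof is in the Appendix.

\begin{lem}[Local inversion]\label{lem:inv}
Let a cochain $(\Psi_k)$ satisfy \eqref{eq:unif}. After shrinking, there is $\delta>0$ such that the following holds for all $k$ and $\zeta\in S_k$. The map $\Psi_k$ is injective on the disc $|\zeta'-\zeta|<\delta$. For $|v|<\delta|W'(\zeta)|/2$, the equation $\Psi_k(\zeta')=\Psi_k(\zeta)+v$ has a solution in this disc. The solution is holomorphic in $(\zeta,v)$, and $|\zeta'-\zeta|\le2|v|/|W'(\zeta)|$.
\end{lem}

\begin{proof}
We have $W''/W'=\lambda+o(1)$. So, for small $\delta$ and large $C$, $|\Psi_k'(\zeta')/W'(\zeta)-1|\le\frac12$ on the closed disc. Integration along segments gives the injectivity and the estimate. Rouch\'e's theorem gives the solution, and the implicit function theorem shows that it is holomorphic.
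\end{proof}

Series of the form \eqref{eq:exp}, with fixed $\Lambda$ and coefficients in $\R[\zeta]$, form a group under composition, defined by Taylor's formula. The same is true for $\R[\zeta,\zeta^{-1}]$, since this ring is also stable under differentiation.

\begin{lem}[Expansions]\label{lem:exp}
Let two cochains $(E_k)$ and $(\phi_k)$ have expansions $\widehat E$ and $\widehat\phi$ in one of these groups, uniformly in $k$. After shrinking, $E_k\circ\phi_k\sim\widehat E\circ\widehat\phi$ and $\phi_k^{-1}\sim\widehat\phi^{-1}$, uniformly in $k$.
\end{lem}

\begin{proof}
Fix $M$. Replacing $E_k$ by a long partial sum $E$ of $\widehat E$ changes $E_k\circ\phi_k$ by $O(e^{-Mx})$. Write $\phi_k=\id+r_k$, where $r_k=O(e^{-\mu x})$ for some $\mu>0$. Each derivative of $E$ is bounded on $\Omega_1$. So, if $n\mu\ge M$,
\[
E\circ\phi_k=\sum_{j<n}E^{(j)}r_k^{\,j}/j!+O(e^{-Mx}).
\]
Substituting the expansion of $r_k$ proves the first claim. Now let $E$ be a long partial sum of $\widehat\phi^{-1}$. The first claim gives $E\circ\phi_k=\id+O(e^{-Mx})$, and so $\phi_k^{-1}=E+O(e^{-Mx})$.
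\end{proof}

\subsection{Proof of Theorem~A}

Let $\Psi_k^0$ and $g_k^0$ be given by Lemma~\ref{lem:fatou} for $f_0$, and let $g_k$ correspond to the given $h_k$. Choose $A$ such that both $(g_k)$ and $(g^0_k)$ satisfy \eqref{eq:g}. We shall shrink the strips finitely many times.

\smallskip
\emph{Step 1. The cocycle.} On $U_k$ we have $|\theta-(k+\frac12)\pi|<\pi/4$. So, for large $C$, \eqref{eq:unif} gives $\epsilon_k\Im\Psi_k^0\ge|W|/2$ there. Thus $t_k=e^{2\pi i\epsilon_k\Psi_k^0}$ satisfies $|t_k|\le e^{-\pi|W|}$, while $\sigma_k\ge e^{-|W|}$ by \eqref{eq:big}. Hence $g_k(t_k)$ and $g_k^0(t_k)$ are defined on $U_k$. By Schwarz's lemma, both are bounded by
\[
|t_k|/\sigma_k\le e^{-|W|}\le\exp(-e^{\lambda x/2}).
\]
Apply Lemma~\ref{lem:inv} to $\Psi^0_{k+1}$, with $v=g_k(t_k)-g_k^0(t_k)$. In view of \eqref{eq:trans} for $f_0$, we get holomorphic maps $\tau_k=\id+O(\exp(-e^{\lambda x/2}))$ on $U_k$ such that
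\begin{equation}\label{eq:tau}
\Psi^0_{k+1}\circ\tau_k=\Psi_k^0+g_k\big(e^{2\pi i\epsilon_k\Psi_k^0}\big).
\end{equation}

\emph{Step 2. The new Fatou coordinates.} Proposition~\ref{prop:nonlin}, with $C'\ge N$, gives a real cochain $(\phi_k)$ with $\phi_{k+1}=\tau_k\circ\phi_k$ for $k\ge0$. Let $\widehat\phi$ be its expansion, and put $\Psi_k=\Psi_k^0\circ\phi_k$. This cochain is real. It satisfies \eqref{eq:unif}, because $\phi_k=\id+o(1)$ and $\phi_k'=1+o(1)$. Composing \eqref{eq:tau} with $\phi_k$ gives
\begin{equation}\label{eq:new}
\Psi_{k+1}=\Psi_k+g_k\big(e^{2\pi i\epsilon_k\Psi_k}\big)\quad\text{on }U_k,\qquad k\ge0 .
\end{equation}

\emph{Step 3. Gluing.} After shrinking, $E_k=\phi_k^{-1}\circ F_0\circ\phi_k=\id+o(1)$ is a real cochain, and $\Psi_k\circ E_k=\Psi_k+1$. Let $k\ge0$ and $\zeta\in U_k$. Using \eqref{eq:new} at $\zeta$ and at $E_k(\zeta)$, we get
\[
\Psi_{k+1}(E_k(\zeta))=\Psi_{k+1}(\zeta)+1=\Psi_{k+1}(E_{k+1}(\zeta)).
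\]
By the injectivity in Lemma~\ref{lem:inv}, $E_k=E_{k+1}$ on $U_k$. Since the cochain is real, the same holds for $k<0$. The $E_k$ therefore define one holomorphic function $F=F^*$ on a domain $\Omega_C$.

\smallskip
\emph{Step 4. The expansion and the horn maps.} Add $1$ to the generators of $\Lambda$. By Lemma~\ref{lem:exp},
\[
F\sim\widehat\phi^{-1}\circ\widehat F_0\circ\widehat\phi .
\]
This holds uniformly in $k$, that is, uniformly on $\Omega_C$. The coefficients lie in the same ring as those of $\widehat F_0$. All exponents of $\widehat\phi-\zeta$ exceed $N$, so $F-F_0=O(e^{-Nx})$. Thus $f=e^{-F}=f_0+O(z^{N+1})$ is a parabolic Dulac (resp.\ Laurent--Dulac) germ, with the same $a,\alpha,m$ as $f_0$. The series $\widehat\varphi=z\exp(\zeta-\widehat\phi)$ has the form \eqref{eq:phi}, because the condition $\deg P_n\le n$ is stable under products of series.

The $\Psi_k$ are Fatou coordinates of $f$. By \eqref{eq:new}, the horn maps of index $k\ge0$ are the given $h_k$. Both sequences satisfy \eqref{eq:sym}, so they also agree for $k<0$. The final assertion of the theorem follows from this and Proposition~\ref{prop:nec}.\hfill$\Box$

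\section{Proof of Theorem~B}

If $\phi\circ\tilde F=F\circ\phi$ with $\phi=\id+o(1)$, then the $\Psi_k\circ\phi$ are Fatou coordinates of $\tilde f$. By Proposition~\ref{prop:nec}, the map in (1) is therefore well defined.

Its injectivity is \cite[Theorem~B]{MR1}; we include the short argument in our setting. Suppose that $f$ and $\tilde f$ have equivalent horn maps, and take $\Psi_k,\tilde\Psi_k$ from Lemma~\ref{lem:fatou}. After adding one real constant to all $\tilde\Psi_k$, both cochains satisfy \eqref{eq:trans} with the same $g_k$. Since $\tilde\Psi_k-\Psi_k=o(W')$, Lemma~\ref{lem:inv} gives $\phi_k=\id+o(1)$ with $\Psi_k\circ\phi_k=\tilde\Psi_k$. By \eqref{eq:trans},
\[
\Psi_{k+1}\circ\phi_k=\tilde\Psi_{k+1}=\Psi_{k+1}\circ\phi_{k+1}\quad\text{on }U_k .
\]
By local injectivity the $\phi_k$ glue to a germ $\phi$. In the same way, $\Psi_k\circ\phi\circ\tilde F=\tilde\Psi_k+1=\Psi_k\circ F\circ\phi$ gives $\phi\circ\tilde F=F\circ\phi$.

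The normal form \eqref{eq:nf} is a Laurent--Dulac germ, with $\Lambda$ generated by $\alpha-1$. Theorem~A with $f_0=f_{\alpha,m,\rho}$ realizes any admissible sequence. The formal class is unchanged, since $\widehat\varphi\in\widehat{\mathcal L}(\R)$. This proves surjectivity and (2). If $m<0$ or $m=\rho=0$, then $f_{\alpha,m,\rho}$ is a Dulac germ, and so is the germ given by Theorem~A.

It remains to exclude the other formal classes. A Dulac germ clearly has $m\le0$. Let $m=0$ and, after a homothety, $\widehat F=\zeta+e^{-\lambda\zeta}+\cdots$. Conjugation by $\zeta+e^{-\nu\zeta}Q(\zeta)$, $\nu>0$, does not change the terms of exponent less than $\lambda+\nu$. It adds $(\nu-\lambda)Q-Q'$ to the coefficient of $e^{-(\lambda+\nu)\zeta}$. This operator maps $\R[\zeta]$ onto itself for every $\nu$, including $\nu=\lambda$. The exponents $\nu$ that are needed lie in one finitely generated semigroup, by the footnote following Definition~\ref{def:par}. Successive conjugations thus take $\widehat f$ to $z-z^\alpha$, so $\rho=0$.\hfill$\Box$

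\section{Prospects}

Theorem~A describes the moduli of all parabolic Dulac germs. It does not say which of them belong to first return maps of polycycles. For complex saddle loops, the return maps are singled out among Dulac germs by a condition on their monodromy \cite{PRT}, and our construction does not control that condition. We have also not addressed whether the realizing germ can be chosen with a convergent Dulac series.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:fatou}}

We first construct the derivative of the Fatou coordinate, as in the classical theory of Abel's equation (compare \cite{Sz}), and keep track of the dependence on $k$.

\smallskip
\emph{Step 1. Charts.} Since $F=\zeta+(1+o(1))/W'$, we have $W\circ F^{\pm1}-W=\pm1+o(1)$. Choose $C_0>2|m|/\lambda$ such that $F^{\pm1}$ are holomorphic on $\Omega_{C_0}$ and these errors are at most $\frac1{100}$ there. The function $\log W=\lambda\zeta+m\log\zeta-\log(a\lambda)$ is injective on $\{x>C_0\}$, because its derivative has positive real part. For large $A_0$ put
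\[
R_k=e^{A_0\kk},\qquad\Sigma_k=\{w:\ |w|>R_k,\ |\arg w-k\pi|<\pi\}.
\]
Let $w\in\Sigma_k$ and $u=\log w$, so that $|\Im u|\le\pi(\Re u)^q$. On the disc $|\lambda\zeta-u|\le\frac12\Re u$, the function $|\log W-\lambda\zeta|$ is at most a constant times $\log\Re u$. By Rouch\'e's theorem, $\log W(\zeta)=u$ has a solution in this disc. It satisfies $x\ge\Re u/(2\lambda)$ and $\lambda|y|\le\pi(1+|k|+|m|)$, so it lies in $\Omega_{C_0}$ if $A_0$ is large.

Thus $w=W(\zeta)$ is a chart over each $\Sigma_k$, and from now on we regard all functions as functions of $w$. The map $F$ becomes $w\mapsto w+\Delta(w)$. Here $|\Delta-1|\le\frac1{100}$, and $\Delta\to1$ as $|w|\to\infty$, uniformly in $k$.

\smallskip
\emph{Step 2. Construction.} Let $k$ be even. View $\Sigma_k$ as a subset of the slit plane, and let
\[
\Pi_k=\{w:\ |\arg(w-4R_k)|<5\pi/6\}.
\]
This sector is forward invariant. For $w\in\Pi_k$ we have $|w|>2R_k$ and $|\arg w|<5\pi/6$, so the disc of radius $|w|/2$ about $w$ lies in $\Sigma_k$. Hence $|\Delta''(w)|\le|w|^{-2}$. The orbit $w_n$ of $w=w_0$ satisfies $|w_n-w-n|\le n/100$, and therefore $|w_n|\ge(|w|+n)/5$. By Taylor's formula,
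\[
J(w):=\frac{\Delta(w)(1+\Delta'(w))}{\Delta(w+\Delta(w))}=1+O(|w|^{-2}),
\]
with an absolute constant. Consequently
\[
\psi_k(w):=\frac1{\Delta(w)}\prod_{n\ge0}J(w_n)=\frac{1+O(|w|^{-1})}{\Delta(w)}
\]
is holomorphic on $\Pi_k$. It tends to $1$ as $|w|\to\infty$, uniformly in $k$, and $|\psi_k-1|\le\frac1{50}$ if $A_0$ is large. By construction, $\psi_k(w_1)(1+\Delta'(w))=\psi_k(w)$. So, for a primitive $\Psi_k$ of $\psi_k$, the difference $\Psi_k(w_1)-\Psi_k(w)$ is constant. Letting $w\to+\infty$ shows that it equals $1$.

For odd $k$, apply the same construction to $F^{-1}$ in the chart $-w$, and change the sign of the result. In both cases $\Psi_k$ solves Abel's equation, its derivative $\psi_k$ has the stated bounds, and $\psi_{-k}=\psi_k^*$. Since $\sin\frac\pi{12}>\frac14$, the domain of $\Psi_k$ contains
\[
V_k=\{w:\ |w|\ge8R_k,\ |\arg w-k\pi|\le3\pi/4\}.
\]

\emph{Step 3. Transition maps.} Put $L_k=8\max(R_k,R_{k+1})$ and $\xi_k=i\epsilon_kL_k$. The convex sector $\Gamma_k=\{|\Re w|\le\epsilon_k\Im w-L_k\}$, with vertex $\xi_k$, lies in $V_k\cap V_{k+1}$. The map $\Psi_k$ is injective on it. Let $v_k=\Psi_k(\xi_k)$. Then $\Psi_k(\Gamma_k)$ contains
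\[
\Gamma_k'=\{v:\ |\Re(v-v_k)|<\tfrac12\epsilon_k\Im(v-v_k)\},
\]
by Rouch\'e's theorem on the disc of centre $\xi_k+v-v_k$ and radius $|v-v_k|/4$.

On $\Gamma_k'$, the map $H=\Psi_{k+1}\circ\Psi_k^{-1}$ satisfies $|H'-1|\le\frac1{20}$. By Abel's equation and analytic continuation, $H(v+1)=H(v)+1$. So $H-\id$ extends periodically to the half-plane $\epsilon_k\Im v>Y_k:=\epsilon_k\Im v_k+2$. Write it as $\tilde g(t)$, where $t=e^{2\pi i\epsilon_kv}$. Then $|2\pi t\tilde g'(t)|\le\frac1{20}$ for $0<|t|<e^{-2\pi Y_k}$. Hence $\tilde g$ is holomorphic at $0$. Schwarz's lemma, applied to $t\tilde g'(t)$, now gives
\begin{equation}\label{eq:H}
H(v)=v+c_k+g_k(t),\qquad g_k(0)=0,\qquad|g_k|\le1\ \text{ for }|t|<e^{-2\pi Y_k}.
\end{equation}

\emph{Step 4. The additive constants.} Choose $\Psi_0$ real on the real axis. There is then exactly one choice of the other primitives for which all $c_k$ vanish. By this uniqueness, $\Psi_{-k}=\Psi_k^*$.

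By \eqref{eq:H}, $|\Psi_{k+1}-\Psi_k|\le1$ at the point $2\xi_k$. The points $2\xi_{k-1}$ and $2\xi_k$ are joined in $V_k$ by a half-circle and a radial segment, and $|\psi_k|\le2$ on this path. By induction on $|k|$, we get $|\Psi_k(2\xi_k)|\le c\sum_{|j|\le|k|+1}R_j$, with $c$ independent of $k$. Hence there is $A$ such that
\[
|\Psi_k(2\xi_k)|+2L_k+2\pi|Y_k|\le e^{A\kk},\qquad k\in\Z .
\]
With \eqref{eq:H}, this proves \eqref{eq:g}.

Let $w\in V_k$ with $|w|>e^{2A\kk}$. Integrate $\psi_k-1$ from $2\xi_k$ to $w$, first along a circular arc and then radially. We get
\[
|\Psi_k(w)-w|\le10|w|^{1/2}+|w|\sup_{|w'|\ge|w|^{1/2}}|\psi_k(w')-1|=o(|w|),
\]
uniformly in $k$. Increase $A$ so that this bound is at most $|w|/5$. Then $\epsilon_k\Im\Psi_k\ge|w|/2>Y_k$ on the connected set $V_k\cap V_{k+1}\cap\{|w|>e^{2A\kk}\}$. So \eqref{eq:trans} holds on this set, by \eqref{eq:H} and analytic continuation. By \eqref{eq:big}, for large $C$ the chart $W$ maps each $S_k(3\pi/4,C)$ into $V_k\cap\{|w|>e^{2A\kk}\}$. This proves \eqref{eq:unif} and \eqref{eq:trans}.

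\smallskip
\emph{Step 5. Uniqueness.} Let $\Psi$ be another Fatou coordinate of index $k$. By Rouch\'e's theorem, $\Psi_k$ has an inverse $v+o(v)$ near infinity in a sector $|\arg v-k\pi|<\beta'$, with $\beta'$ slightly larger than $\pi/2$. There $\Psi\circ\Psi_k^{-1}-\id$ is $1$-periodic and $o(v)$. It therefore extends to an entire periodic function which is $o(|\Im v|)$ as $\Im v\to\pm\infty$. All its nonconstant Fourier coefficients vanish, so it is constant.\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:nec}}

Take the Fatou coordinates of Lemma~\ref{lem:fatou}. By \eqref{eq:trans}, the horn maps are $h_k(t)=te^{2\pi i\epsilon_kg_k(t)}$, and they are tangent to the identity. They are symmetric because the cochain is real. They satisfy \eqref{eq:growth} because the $g_k$ satisfy \eqref{eq:g}.\hfill$\Box$

\end{document}
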